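\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\large\textbf{Effective field theory in the limit of large clusters:\\ convergence to the exact Ising solution}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

We prove that the effective field theory with the differential operator technique and the decoupling approximation in an $N$-spin cluster (EFT-$N$) becomes exact as the cluster grows. Consider cubes of side $L$ in the spin-1/2 Ising model on $\mathbb{Z}^d$, $d\ge2$. The coefficient of the linearized EFT-$N$ equation is of order $1/L$ at every temperature above the exact critical temperature, and of order $L^{(d-1)/2}$ at every temperature below it. The EFT-$N$ critical temperature, magnetization and internal energy converge to their exact values. So does the critical temperature of the effective field renormalization group for two clusters of well separated sizes. For every cluster, EFT-$N$ gives a strictly lower critical temperature than cluster mean field theory. On the square lattice neither exceeds Onsager's value by more than $O(N^{-4/11}\log N)$.

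\section{Introduction}

Apart from planar models in zero field \cite{onsager}, few Ising systems can be solved exactly, and much work on magnetic materials relies on self-consistent approximations. A common one starts from the Callen identity \cite{callen}, expands it with the differential operator technique \cite{hk}, and decouples the multi-spin correlations. For one spin this effective field theory (EFT) is the Zernike approximation \cite{zernike}. It has been extended to pairs of spins \cite{bobak} and used in an effective field renormalization group (EFRG) \cite{efrg}; see Ref.~\cite{review} for a review. The decoupling is uncontrolled, and it can predict order in systems that have none \cite{failure}.

Ak\i nc\i\ \cite{akinci} gave the formulation for a general $N$-spin cluster, EFT-$N$, together with its mean field counterpart, MFT-$N$. For small clusters he found that the critical temperature moves toward the exact one, although not monotonically, and he extrapolated the data with a negative power of $N$. This left open whether EFT-$N$ has a limit and whether the limit is correct. To our knowledge neither question has been answered since.

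For mean field clusters the corresponding question was studied by Suzuki, Katori and Hu \cite{skh}. There the linearized equation involves only the correlations of a ferromagnet in zero field, and convergence follows from the Simon--Lieb inequality \cite{simon} and the sharpness of the transition \cite{abf}. This argument does not apply to EFT-$N$. Decoupling turns the spins around the cluster into a quenched random boundary condition, which frustrates the cluster and screens its response. Such boundary conditions were proposed by Newman and Stein as an example of chaotic size dependence \cite{ns}. The published rigorous results on them \cite{emn,ens} use contour expansions at very low temperature, whereas locating a critical point requires control at temperatures arbitrarily close to it.

The aim of this work is to prove the convergence of EFT-$N$ on all hypercubic lattices of dimension $d\ge2$, including the square and simple cubic lattices, by finding the order of magnitude of its linear coefficient at every noncritical temperature. Sec.~\ref{form} sets up the model and derives the necessary estimates. The theorems are stated and discussed in Sec.~\ref{res}, and Sec.~\ref{conc} concludes.

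\section{Model and Formulation}\label{form}

The Hamiltonian is
\begin{equation}
\mathcal{H}=-J\sum_{<i,j>}S_iS_j-H\sum_iS_i,\qquad S_i=\pm1,\quad J>0 .
\end{equation}
We put $t=k_BT/J$ and $K=1/t$. The exact critical temperature is $t_c$, and the exact spontaneous magnetization is $m^*$. We take $H=0$ until Sec.~\ref{thermo}.

Let $\Lambda$ be a cluster of $N$ sites, no two of which share an outer neighbor, as in Ref.~\cite{akinci}. The outer spins $s=(s_e)$ are then labelled by the $\Delta$ bonds $e$ that leave $\Lambda$, and $i(e)$ denotes the inner end of $e$. Thermal averages and covariances in $\Lambda$ at fixed $s$ are written $\av{\cdot}_s$ and $\Cov_s$. Define
\begin{equation}
X=\frac1N\sum_{i\in\Lambda}S_i,\qquad F(s)=\av{X}_s .
\end{equation}
Let $\mathbb{P}_m$ and $\E_m$ refer to independent outer spins of mean $m$. The coefficients in the EFT-$N$ equation of Ref.~\cite{akinci} are binomial probabilities, so that equation reads
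\begin{equation}\label{eft}
m=\Phi(m),\qquad \Phi(m)=\E_mF .
\end{equation}
With $D_ef=\frac12(f|_{s_e=1}-f|_{s_e=-1})$ we have $\Phi'(m)=\sum_e\E_mD_eF$. The linear coefficients of the two approximations are
\begin{equation}\label{A1}
A_1^{EFT}=\Phi'(0)=\E_0\Big[F\sum_es_e\Big],\qquad
A_1^{MFT}=\frac KN\sum_e\sum_{j\in\Lambda}g(i(e),j),
\end{equation}
where $g(i,j)$ is the correlation of $S_i$ and $S_j$ in the isolated cluster. In each case the critical temperature is the point where the solution $m=0$ first loses stability on cooling:
\begin{equation}
t_c^{EFT}=\sup\{t:A_1^{EFT}\ge1\},\qquad t_c^{MFT}=\sup\{t:A_1^{MFT}\ge1\}.
\end{equation}

Unless stated otherwise, $\Lambda=\{1,\dots,L\}^d$ with $d\ge2$, so that $N=L^d$ and $\Delta=2dL^{d-1}$. Positive constants $c,C$ do not depend on $L$ and may change from line to line. We use the Griffiths and FKG inequalities, Holley's criterion and Strassen's theorem without further reference \cite{ghm,grimmett}.

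The main task is a lower bound on $\Phi$ for $t<t_c$. As an auxiliary step, Secs.~\ref{average}--\ref{order} show that a layer at a fixed depth below the surface has the same sign of magnetization as the whole cluster. Sec.~\ref{slope} converts this into a response to the outer spins.

\subsection{Response to one outer spin}

\begin{lemma}\label{one}
Let $i=i(e)$ and $\vartheta=\tanh2K$.

(a) For any cluster, $0\le D_e\av{S_j}_s\le g(i,j)\tanh K$.

(b) For any function $f$ of the cluster spins,
\[
D_e\av{f}_s=\frac{\vartheta\,\Cov_s(S_i,f)}{2\,(1-s_e\vartheta\av{S_i}_s)} .
\]

(c) If $f$ is increasing and $j,j'$ are neighbors in the cube, then
\[
\Cov_s(S_j,f)\ge K\cosh^{-2}(2dK)\,\Cov_s(S_{j'},f).
\]
\end{lemma}

\begin{proof}
The lower bound in (a) follows from FKG. The inequality of Ding, Song and Sun \cite[Theorem 1.1]{dss} states that, in a ferromagnet with an arbitrary field $h'$ and a field $h\ge0$,
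\[
\av{S_j}_{h'+h}-\av{S_j}_{h'-h}\le\av{S_j}_{h}-\av{S_j}_{-h}.
\]
Take for $h'$ the field of the other outer spins, and for $h$ the field $K$ at the site $i$. The right side is $2g(i,j)\tanh K$, which proves (a).

Reversing $s_e$ multiplies the Boltzmann weight by a constant times $1-s_e\vartheta S_i$. This gives (b).

For (c), let $\tilde S_j$ and $\tilde f$ be the conditional means of $S_j$ and $f$ given all spins except $S_j$. The conditional covariance is nonnegative, so $\Cov_s(S_j,f)\ge\Cov_s(\tilde S_j,\tilde f)$. Both $\tilde f$ and $\tilde S_j-K\cosh^{-2}(2dK)S_{j'}$ are increasing. Now apply FKG and use $\Cov_s(S_{j'},\tilde f)=\Cov_s(S_{j'},f)$.
\end{proof}

\subsection{Averaging over the outer spins}\label{average}

Layer $j$ consists of the sites at distance $j$ from the complement of $\Lambda$. It has at most $\Delta$ sites. Fix $k\ge2$ and let $L>2k+2$. The first $k$ layers form the shell $U$, and the remaining cube $V$ is the core.

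Let $\pi(S)$ be the Boltzmann factor of the bonds inside $V$. Let $W_s(S)$ be the Boltzmann factor of all other bonds, summed over the spins in $U$. The core spins have weight $\pi W_s$. Define
\begin{equation}
\log\overline W(S)=\E_0\log W_s(S).
\end{equation}

Call a positive function $W$ of the spins on the surface of $V$ \emph{admissible} if
\[
W(-S)=W(S),\qquad W(S\vee S')\,W(S\wedge S')\ge W(S)\,W(S'),
\]
and write $\av{\cdot}_W$ for the average with weight $\pi W$. The second condition is preserved by summing out spins \cite{kr}, so every $W_s$ satisfies it. Since also $W_s(-S)=W_{-s}(S)$, the weight $\overline W$ is admissible. The next lemma compares the random surface with this symmetric one. Fields are measured in units of $k_BT$.

\begin{lemma}\label{anneal}
There are numbers $\gamma_k\to0$, depending only on $k$, $d$ and $K$, such that for every field $h$ on $V$
\begin{equation}
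\E_0\log\av{e^{h\cdot S}}_s\le\log\av{e^{h\cdot S}}_{\overline W}+\gamma_k\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=8dK$, $R=(\log k)/(2\kappa)$ and $\alpha=R^{-1/2}$. Add the field $h$ in $V$ and a uniform field $a\in[0,\alpha/k]$ in $U$. Let $Z_s$ be the resulting partition function and $\nu_s$ the law of the core spins. We first show that, for a suitable $a$, the core carries little information about $s$.

We use a disagreement coupling in the spirit of Ref.~\cite{bm}. Fix $e$ and the other outer spins. Sample two ordered configurations, for $s_e=1$ and $s_e=-1$, one layer at a time, treating all of $V$ as layer $k+1$. Suppose that they differ at $n_j$ sites of layer $j$. The two conditional laws of the next layer are stochastically ordered, and their ratio is at least $e^{-\kappa n_j}$. Subtracting their common part preserves the order. By Strassen's theorem, the next layer can therefore be sampled so that the configurations stay ordered and agree on it with probability at least $e^{-\kappa n_j}$. In particular, once they agree on a layer, they agree on all deeper layers.

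Let $\Pr$ and $\mathrm E$ refer to this coupling, with $e$ and $a$ uniformly distributed and $s$ drawn from $\mathbb{P}_0$. The probabilities $p_j=\Pr(n_j>0)$ decrease with $j$, and for $j\le k$
\[
p_j-p_{j+1}\ge e^{-\kappa R}\Pr(0<n_j\le R)\ge e^{-\kappa R}\,(p_k-\mathrm E\,n_j/R).
\]
At fixed $e,s,a$, the mean number of disagreements in $U$ is
\[
\sum_{i\in U}D_e\av{S_i}=\frac{\partial}{\partial a}D_e\log Z_s .
\]
Since $|D_e\log Z_s|\le K$, averaging over $a$ gives $\sum_{j\le k}\mathrm E\,n_j\le2Kk/\alpha$. Summing the previous inequality over $j$, we obtain
\begin{equation}
p_k\le\frac{e^{\kappa R}}{k}+\frac{2K}{\alpha R}=k^{-1/2}+2K\alpha=:\delta_k .
\end{equation}
Fix an $a$ for which the total variation distance between the two core laws, averaged over $e$ and $s$, is at most $\delta_k$.

The mutual information between a fair bit and an observation is at most the total variation distance between the two conditional laws. Because the outer spins are independent, the mutual information between $s$ and the core configuration $S$ satisfies
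\begin{equation}
I\le\sum_eI\big(s_e;S\,\big|\,(s_{e'})_{e'\ne e}\big)\le\delta_k\Delta .
\end{equation}

We next use the information bound of Russo and Zou \cite{rz}. Let $f(s,S)=\log W_s(S)-\log\overline W(S)$, with the field $a$ included in both terms. At fixed $S$, this function has mean zero and changes by at most $2K$ when one $s_e$ is reversed. Hence $\E_0e^{\lambda f}\le e^{\lambda^2K^2\Delta/2}$ \cite{blm}. The entropy inequality, applied to the joint law of $(s,S)$ and the product of its marginals, gives
\[
\E_0\,\nu_s(f)\le\inf_{\lambda>0}\big(I/\lambda+\lambda K^2\Delta/2\big)\le K\Delta\sqrt{2\delta_k}.
\]

Now $\log Z_s$ equals $\nu_s\big(\log(\pi e^{h\cdot S}W_s)\big)$ plus the entropy of $\nu_s$. Average over $s$, use the concavity of the entropy, and apply the Gibbs variational principle to $\E_0\nu_s$. The result is
\[
\E_0\log Z_s\le\log\sum_S\pi e^{h\cdot S}\,\overline W+K\Delta\sqrt{2\delta_k}.
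\]
Removing the field $a$ changes each side by at most $\alpha\Delta$. Finally, with $a=0$ and $h=0$, Jensen's inequality gives $\E_0\log\sum_S\pi W_s\ge\log\sum_S\pi\overline W$. Subtracting proves the lemma with $\gamma_k=K\sqrt{2\delta_k}+2\alpha$.
\end{proof}

\subsection{Coarse graining}\label{coarse}

Let $t<t_c$. We use the Fortuin--Kasteleyn representation with $p=1-e^{-2K}$ \cite{grimmett}. Its connected sets will be called components, to distinguish them from the cluster $\Lambda$. Diameters are taken in the maximum norm. We need three published facts.

\begin{itemize}
\item[(F1)] The free and wired measures have a common ergodic limit $\phi$ in infinite volume. Under $\phi$, the origin lies in an infinite component with probability $m^*$ \cite{bod06,raoufi}.
\item[(F2)] For a bond at distance $r$ from the boundary of a box, the probabilities of being open under the wired and free measures of the box differ by $o(r^{-d})$ \cite[Proposition 1.5]{dgr}.
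\item[(F3)] With $\phi$-probability tending to one as $b\to\infty$, all open paths of diameter at least $b$ in a cube of side $5b$ are connected inside that cube \cite[Theorem 3.1]{pisztora}, \cite{bod05}.
\end{itemize}
The references for (F2) and (F3) treat $d\ge3$. For $d=2$ both follow from planar duality. The error in each is bounded by the probability of a dual path with diameter of order $r$ or $b$, which is exponentially small because the dual model is at high temperature \cite{abf}.

Tile a cube inside $V$ with cells $Q_v$ of side $b$, where $v\in\{1,\dots,M\}^d$ and $M=\lfloor(L-2k)/b\rfloor-8$. Leave a margin between $4b$ and $5b$ on every side. Let $X_v$ be the mean spin in $Q_v$, and let $Q_v^r$ be the concentric cube of side $(2r+1)b$. The following lemma extends the usual phase labels \cite{pisztora,biv} to admissible weights.

\begin{lemma}\label{labels}
Let $0<\ep<m^*$ and $\eta>0$. There is a $b$, independent of $k$, $L$ and the admissible weight $W$, such that the spins under $\av{\cdot}_W$ can be coupled to labels $u_v\in\{0,\pm1\}$ with the following properties.

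(i) If $u_v\ne0$, then $|X_v-m^*u_v|\le2\ep$.

(ii) Nonzero labels of neighboring cells are equal.

(iii) For every set $A$ of cells, $\Pr(u_v=0\text{ for all }v\in A)\le\eta^{|A|}$.
\end{lemma}

\begin{proof}
Open each bond of $V$ that joins equal spins, independently with probability $p$. Given the bonds, the signs of the components have a law proportional to $W$. This law is symmetric and satisfies the FKG condition, so any two signs agree with probability at least $1/2$. Components that miss the surface of $V$ have fair signs, independent of all the others.

Given the other bonds, the odds that a bond $ij$ is open are $p/(1-p)$ times the probability that $S_i=S_j$ when that bond is closed. This probability lies in $[1/2,1]$. It equals $1$ if $i$ and $j$ are already connected. It equals $1/2$ if they are not connected and one of their components misses the surface. For a bond in $Q_v^3$, the odds therefore lie between those of the free and wired measures on $Q_v^3$.

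By Holley's criterion, whatever the bonds outside $Q_v^3$, the law inside lies stochastically between these two measures. The same is true of $\phi$. Summing (F2) over the bonds of $Q_v^2$ shows that the conditional law on $Q_v^2$ is within total variation distance $o(1)$ of $\phi$ as $b\to\infty$, uniformly in the conditioning and in $W$.

Call a component and its sites \emph{large} if its diameter is at least $b$. Fix $\eta_1>0$, and call $v$ \emph{good} if
\begin{itemize}
\item the large sites of $Q_v^1$ are all connected inside $Q_v^2$;
\item the fraction of large sites in $Q_v$ is within $\ep$ of $m^*$;
\item the components $\mathcal C$ that are not large satisfy $\sum_{\mathcal C}|\mathcal C\cap Q_v|^2\le\eta_1\ep^2b^{2d}$.
\end{itemize}
These events depend only on the bonds of $Q_v^2$, and each has $\phi$-probability tending to one. For the first this is (F3). For the second it follows from (F1) and the ergodic theorem, because the density of large finite components tends to zero. For the third, the mean of $b^{-2d}\sum|\mathcal C\cap Q_v|^2$ is at most $\phi[\min(1,b^{-d}|\mathcal C_0|);|\mathcal C_0|<\infty]\to0$, where $\mathcal C_0$ is the component of the origin. For large $b$, a cell therefore fails to be good with conditional probability at most $\eta_1$.

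Let $u_v$ be the common spin of the large sites of $Q_v$ if $v$ is good and the other sites contribute at most $\ep$ in absolute value to $X_v$. Otherwise put $u_v=0$. Then (i) and (ii) hold. Given the bonds, Chebyshev's inequality shows that a good cell has label zero with probability at most $\eta_1$, independently for cells with disjoint $Q_v^3$. Any set $A$ contains at least $7^{-d}|A|$ such cells. So the probability in (iii) is at most $(2\eta_1)^{7^{-d}|A|}$, which proves (iii) for small $\eta_1$.
\end{proof}

Consider an $\ell\times\ell$ square of cells parallel to a coordinate plane. Call it \emph{regular} if, for one of the two signs, each of its rows and columns has at least $(1-\ep)\ell$ cells labelled with that sign. From now on we fix $\eta$ by $16\eta^\ep=e^{-3}$. The next estimate is a Peierls argument of the kind used in Ref.~\cite{dp}.

\begin{lemma}\label{squares}
The probability that $j$ given disjoint $\ell\times\ell$ squares are all irregular is at most $e^{-j\ell}$.
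\end{lemma}

\begin{proof}
Suppose that a square has at least $(1-\ep)\ell$ disjoint crossings by cells with nonzero label in each of its two directions. Horizontal and vertical crossings intersect, so all have the same sign, and the square is regular.

Otherwise, by Menger's theorem and planar duality, there is a crossing, with diagonal steps allowed, that contains fewer than $(1-\ep)\ell$ nonzero labels. If it has $w\ge\ell$ cells, then at least $\ep w$ of them have label zero. There are at most $2\ell\,8^w2^w$ choices of the crossing and of these cells. By Lemma~\ref{labels}(iii), the required probability is at most
\[
\Big(\sum_{w\ge\ell}2\ell\,(16\eta^\ep)^w\Big)^j\le e^{-j\ell}.\qedhere
\]
\end{proof}

\subsection{Order in the bulk and near the surface}\label{order}

Let $Y$ be the average of $X_v$ over the cells with $v_1=1$. These cells lie within distance $k+5b$ of one face of $\Lambda$.

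\begin{lemma}\label{twophase}
Let $t<t_c$ and $0<\ep<m^*/4$. There are $k$, $b$ and $c_1>0$ with the following property. For all large $L$ there is a set $\mathcal G$ of outer configurations with $\mathbb{P}_0(\mathcal G)\ge1-e^{-c_1\Delta}$ such that, for every $s\in\mathcal G$, the event
\begin{equation}\label{event}
\big||X|-m^*\big|\le\ep,\qquad Y\,\mathrm{sgn}X\ge m^*/2
\end{equation}
has thermal probability at least $1-e^{-c_1\Delta}$.
\end{lemma}

\begin{proof}
It is enough to obtain errors $O(\ep)$, with constants depending only on $d$ and $m^*$, and then decrease $\ep$. Choose $b$ by Lemma~\ref{labels}. The depth $k$ will be chosen afterwards.

\emph{Step 1: the weight $\overline W$.} For each $i=2,\dots,d$, divide the cells into $M^{d-2}$ squares of side $M$ parallel to the $(1,i)$ plane. By Lemma~\ref{squares}, the probability that more than a fraction $\ep$ of the squares in one of these families are irregular is, for large $L$, at most
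\[
d\,2^{M^{d-2}}e^{-\ep M^{d-1}}\le e^{-c_0\Delta},\qquad c_0=\frac{\ep}{4d\,b^{d-1}} .
\]
Note that $c_0$ does not depend on $k$.

Outside this event, choose a cell uniformly and resample one of its coordinates. The old and new cells lie in a common square, and they have equal nonzero labels with probability at least $1-3\ep$. Resampling all coordinates in turn shows that two independent cells have equal nonzero labels with probability at least $1-3d\ep$. Hence some sign $\varsigma$ labels at least a fraction $1-3d\ep$ of all cells. Starting from a uniform cell with $v_1=1$ and resampling its first coordinate shows that $\varsigma$ also labels at least a fraction $1-3(d+1)\ep$ of those cells. Thus
\begin{equation}\label{step1}
M^{-d}\sum_v|X_v-\varsigma m^*|=O(\ep),\qquad Y=\varsigma m^*+O(\ep).
\end{equation}

\emph{Step 2: transfer to a fixed $s$.} Cover all but a vanishing fraction of the cells with $n$ disjoint squares of side $\ell=\lfloor M^{3/4}\rfloor$. Then $n\sim M^{d-3/2}$, so that
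\begin{equation}\label{scales}
n/\Delta\to0,\qquad n\ell/\Delta\to\infty .
\end{equation}
Let $X^{(r)}$ be the mean spin in square $r$. For $\tau\in\{\pm1\}^n$ with average $\bar\tau$, and for $\rho\in\{0,\pm1\}$, define
\[
G=\frac1n\sum_r\tau_rX^{(r)}+\rho Y .
\]
This is a linear function of the core spins, and $|G|\le2$. On the event (\ref{step1}),
\begin{equation}\label{G}
G\le m^*|\bar\tau+\rho|+O(\ep).
\end{equation}
With $\lambda=c_0/4$, the complementary event contributes at most $e^{-c_0\Delta/2}$ to $\av{e^{\lambda\Delta G}}_{\overline W}$. Therefore
\[
\log\av{e^{\lambda\Delta G}}_{\overline W}\le\lambda\Delta\,\big[m^*|\bar\tau+\rho|+O(\ep)\big].
\]
Choose $k$ so that $\gamma_k\le\lambda\ep$. By Lemma~\ref{anneal}, the same bound holds for the $\mathbb{P}_0$-mean of $\log\av{e^{\lambda\Delta G}}_s$.

This logarithm changes by at most $4K$ when one outer spin is reversed. By the bounded differences inequality \cite{blm}, it exceeds its mean by $\lambda\ep\Delta$ with probability at most $\exp(-\lambda^2\ep^2\Delta/8K^2)$. Let $\mathcal G$ be the set of $s$ for which no such excess occurs for any $(\tau,\rho)$. There are only $3\cdot2^n=e^{o(\Delta)}$ pairs, so $\mathbb{P}_0(\mathcal G)\ge1-e^{-c\Delta}$. For $s\in\mathcal G$, Markov's inequality shows that (\ref{G}), with a larger constant in $O(\ep)$, holds for all pairs simultaneously, except with thermal probability $e^{-\lambda\ep\Delta+o(\Delta)}$.

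\emph{Step 3: local order.} At most $\Delta$ bonds join $V$ to $U$. For any $s$, the law of the core is therefore at most $e^{2K\Delta}$ times its law for the admissible weight $W=1$. For that weight, Lemma~\ref{squares} bounds the probability that more than $\ep n$ of the $n$ squares are irregular by $2^ne^{-\ep n\ell}$. By (\ref{scales}), for every $s$ and except with thermal probability $e^{-\Delta}$,
\begin{equation}\label{local}
\frac1n\sum_r\big||X^{(r)}|-m^*\big|=O(\ep).
\end{equation}

\emph{Step 4: conclusion.} Take a configuration that satisfies (\ref{local}) and all the inequalities (\ref{G}). Choose $\tau_r$ to be the sign of $X^{(r)}$, with either choice if it vanishes. Then $G=m^*+\rho Y+O(\ep)$ and $X=m^*\bar\tau+O(\ep)$. The case $\rho=0$ of (\ref{G}) gives $|\bar\tau|=1-O(\ep)$. The case $\rho=-\mathrm{sgn}\,\bar\tau$ then gives $Y\,\mathrm{sgn}\,\bar\tau\ge m^*-O(\ep)$. These imply (\ref{event}).
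\end{proof}

\subsection{Slope of the EFT-$N$ equation}\label{slope}

We need an isoperimetric inequality of the type introduced by Talagrand \cite{talagrand}. We include a proof by Ledoux's semigroup method \cite{ledoux}. Write $|Dq|^2=\sum_e(D_eq)^2$.

\begin{lemma}\label{iso}
If $0\le q(s)\le1$ and $|m|\le1/2$, then $\Var_m(q)\le\sqrt2\,\E_m|Dq|$.
\end{lemma}

\begin{proof}
Extend $q$ multilinearly to $[-1,1]^\Delta$, and put $x_e=m+r(s_e-m)$ for $0\le r<1$. Expanding $q$ in products of the orthonormal variables $(s_e-m)/\sqrt{1-m^2}$ gives
\[
\Var_m(q)=(1-m^2)\int_0^1\sum_e\E_m\big[D_eq(s)\,\partial_eq(x)\big]\,dr .
\]
Bessel's inequality for independent spins with means $x_e$ gives $\sum_e(1-x_e^2)(\partial_eq(x))^2\le1/4$. Moreover, $1-x_e^2\ge(1-r)/2$. By the Cauchy--Schwarz inequality, the integrand is at most $[2(1-r)]^{-1/2}\,\E_m|Dq|$. Integration completes the proof.
\end{proof}

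\begin{lemma}\label{map}
For $t<t_c$ and $0<\ep<m^*/4$ there is a $c>0$ such that, for all large $L$,
\begin{equation}\label{lower}
\Phi(m)\ge\min\{c\sqrt\Delta\,m,\ m^*-3\ep\},\qquad 0\le m\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Take $k$, $b$, $c_1$ and $\mathcal G$ from Lemma~\ref{twophase}. Let $\theta$ be the indicator of $X>0$, and put $q(s)=\av{\theta}_s$.

Each site contributing to $Y$ is joined to a face of $\Lambda$ by a straight path of at most $k+5b$ steps. At most $b$ of these paths end at any one site, and the number of paths is of order $\Delta$. Lemma~\ref{one}(b) and repeated use of Lemma~\ref{one}(c) give
\begin{equation}
\sum_eD_eF\ge c\sum_e\Cov_s(S_{i(e)},X)\ge c\,\Delta\,\Cov_s(Y,X).
\end{equation}
Let $\tilde X$ be $X$ truncated at $\pm m^*/2$. Since $X-\tilde X$ is increasing, $\Cov_s(Y,X)\ge\Cov_s(Y,\tilde X)$. On the event (\ref{event}) we have $\tilde X=m^*(\theta-\frac12)$. For $s\in\mathcal G$, we also have
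\[
\Cov_s(Y,\theta)=(1-q)\av{Y\theta}_s-q\av{Y(1-\theta)}_s\ge m^*q(1-q)-Ce^{-c_1\Delta}.
\]
Consequently,
\begin{equation}\label{sum}
\sum_eD_eF\ge c\,\Delta\,q(1-q)-C\Delta e^{-c_1\Delta},\qquad s\in\mathcal G .
\end{equation}

On the other hand, $0\le\Cov_s(S_i,\theta)\le2q(1-q)$ for every $s$. Lemma~\ref{one}(b) thus gives $|Dq|\le C\sqrt\Delta\,q(1-q)$. With $\bar q=\E_mq$, Lemma~\ref{iso} yields
\begin{equation}\label{var}
\bar q(1-\bar q)=\Var_m(q)+\E_m[q(1-q)]\le C\sqrt\Delta\;\E_m[q(1-q)] .
\end{equation}

Let $0\le m\le m_1=\frac12\min(1,c_1)$. Since $\mathbb{P}_m\le(1+m)^\Delta\,\mathbb{P}_0$, the complement of $\mathcal G$ has $\mathbb{P}_m$-probability at most $e^{-c_1\Delta/2}$. Also, $D_eF\ge0$ for all $s$. From (\ref{sum}), (\ref{var}) and (\ref{event}) we obtain, uniformly on this interval,
\[
\Phi'(m)\ge c\sqrt\Delta\,\bar q(1-\bar q)-o(1),\qquad
|\Phi(m)-m^*(2\bar q-1)|\le\ep+o(1).
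\]
The function $\Phi$ is increasing and $\Phi(0)=0$. As long as $\Phi(m)\le m^*-3\ep$, the second estimate gives $1/4\le\bar q\le1-\ep/2$ for large $L$, and the first then gives $\Phi'(m)\ge c\sqrt\Delta$. This proves (\ref{lower}) on $[0,m_1]$. For large $L$ it follows that $\Phi(m_1)\ge m^*-3\ep$, and monotonicity covers $m>m_1$.
\end{proof}

\section{Results and Discussion}\label{res}

\subsection{Critical Temperatures}

Let $\chi(t)$ be the sum over $j\in\mathbb{Z}^d$ of the exact correlation $\av{S_0S_j}$. It is finite and decreasing for $t>t_c$ \cite{abf}.

\begin{theorem}\label{main}
Let $d\ge2$, and let the cluster be a cube of side $L$.

(a) For every $t>t_c$,
\begin{equation}\label{high}
\frac{d\tanh K}{2L\cosh^2(2d/t_c)}\le A_1^{EFT}\le\frac{2d\,\chi(t)\tanh K}{L}.
\end{equation}

(b) For every $t<t_c$ there is a $c>0$ such that, for all large $L$,
\begin{equation}\label{low}
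c\,L^{(d-1)/2}\le A_1^{EFT}\le\sqrt{2d}\,L^{(d-1)/2}.
\end{equation}

(c) $t_c^{EFT}\to t_c$ as $L\to\infty$.

(d) The largest solution $t$ of the EFRG equation $A_1^{EFT}(L)=A_1^{EFT}(L')$ tends to $t_c$ when $L'\to\infty$ and $L/L'\to\infty$.
\end{theorem}

\begin{proof}
The upper bound in (a) follows from Lemma~\ref{one}(a), since $\sum_jg(i,j)\le\chi$ and $\Delta/N=2d/L$. For the lower bound use Lemma~\ref{one}(b) and
\[
\Cov_s(S_i,X)\ge\frac{\Var_s(S_i)}{N}\ge\frac{1}{N\cosh^2(2dK)} .
\]
The lower bound in (b) follows from Lemma~\ref{map} as $m\to0$. The upper bound is the Cauchy--Schwarz inequality applied to (\ref{A1}), with $|F|\le1$.

Now fix $0<\delta<t_c$. For large $L$, (a) gives $A_1^{EFT}<1$ at all $t\ge t_c+\delta$, and (b) gives $A_1^{EFT}>1$ at $t=t_c-\delta$. This proves (c).

In the same way, the ratio $A_1^{EFT}(L)/A_1^{EFT}(L')$ is at most $CL'/L$ uniformly for $t\ge t_c+\delta$. At $t_c-\delta$ it is at least $c(L/L')^{(d-1)/2}$. Continuity in $t$ proves (d).
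\end{proof}

Thus the correlations neglected by the decoupling approximation do not displace the limiting critical point. Below $t_c$ the cluster responds to its outer spins as strongly as any bounded function of them can, up to a constant. A majority vote of the outer spins has a slope of the same order, $\sqrt\Delta$.

We next compare the two approximations and bound how far they can lie above $t_c$.

\begin{theorem}\label{rate}
(a) For every cluster described by (\ref{eft}), on any lattice,
\begin{equation}
A_1^{EFT}\le\frac{\tanh K}{K}\,A_1^{MFT},\qquad\text{and hence}\qquad t_c^{EFT}<t_c^{MFT}.
\end{equation}

(b) For square clusters of $N\ge4$ spins on the square lattice,
\begin{equation}
t_c^{EFT}<t_c^{MFT}\le\frac{2}{\log(1+\sqrt2)}+C\,N^{-4/11}\log N .
\end{equation}
\end{theorem}

\begin{proof}
Part (a) follows by summing Lemma~\ref{one}(a) and using $\tanh K<K$ and continuity in $t$.

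For (b), let $t>t_c$, let $i$ lie on the edge of $\Lambda$, and put $r=|i-j|_\infty$. At $t_c$, the probability of an open path from the origin to distance $r$ is at most $Cr^{-1/8}$ in a wired box. It is at most $Cr^{-1/2}$ in a half box whose side through the origin is free and whose other sides are wired \cite[Sec.~5]{dhn}. A connection from $i$ to $j$ requires one path of each kind, in disjoint boxes of radius $\lfloor r/3\rfloor$. The domain Markov property and monotonicity in the temperature and boundary condition give
\[
g(i,j)\le Cr^{-5/8}.
\]
The exact inverse correlation length along an axis is $1/\xi=\log\coth K-2K$ \cite{mw}, which is at least $c(t-t_c)$ near $t_c$. The Griffiths and Messager--Miracle-Sol\'e inequalities \cite{mms} give
\[
g(i,j)\le e^{-r/\xi}.
\]
Use the first bound for $r\le R=\ep L^{8/11}$ and the second for $R<r\le L$. If $R/\xi\ge3\log L$, the second range contributes at most $8/L$ to $\sum_jg(i,j)$. Then
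\[
A_1^{MFT}\le\frac{4K}{L}\big(CR^{11/8}+C\big)<1
\]
for a small fixed $\ep$ and all large $L$. The condition on $\xi$ holds at $t=t_c+C'L^{-8/11}\log L$ if $C'$ is large. Since $A_1^{MFT}$ decreases with $t$ and $N=L^2$, this proves (b).
\end{proof}

The power $11/8$ is the familiar exponent of the surface susceptibility \cite{bh}. It appears because the self-consistency condition averages over the whole cluster, including the sites near its edge.

These theorems replace the extrapolation of Ref.~\cite{akinci}. A pure negative power of $N$ tends to zero, whereas $t_c^{EFT}$ tends to $t_c$. The fitted curves in that work also cross: on the square lattice they reach the exact value at $N=537$ for MFT-$N$ and at $N=2868$ for EFT-$N$. By Theorem~\ref{rate}(a), the true sequences cannot cross.

\subsection{Thermodynamic Properties}\label{thermo}

We now allow any $H$, which is included in $\av{\cdot}_s$. For a solution $m_L$ of (\ref{eft}), the exchange energy per spin, in units of $J$, is
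\[
u_L=-\frac1N\,\E_{m_L}\Big\langle\sum_{<i,j>\subset\Lambda}S_iS_j\Big\rangle_s .
\]

\begin{theorem}\label{magn}
Let $d\ge2$, and let the cluster be a cube of side $L\to\infty$.

(a) If $H=0$ and $t<t_c$, then (\ref{eft}) has a positive solution for all large $L$, and every sequence of positive solutions tends to $m^*$.

(b) If $H\ne0$ or $t\ge t_c$, every sequence of solutions tends to the exact magnetization.

(c) In all cases $u_L$ tends to the exact exchange energy per spin.
\end{theorem}

\begin{proof}
By monotonicity, every solution lies between $\Phi(-1)$ and $\Phi(1)$. These are the mean magnetizations of the cube with minus and plus boundary conditions, and they converge to those of the minus and plus states. In case (b) the two states coincide; see Ref.~\cite{fv} and, for $t=t_c$, Ref.~\cite{ads}. This proves (b).

In case (a), Lemma~\ref{map} gives $\Phi(m)>m$ for all $0<m<m^*-3\ep$ once $L$ is large. Since $\Phi(1)\le1$, a positive solution exists. Every positive solution lies in $[m^*-3\ep,\Phi(1)]$. As $\Phi(1)\to m^*$ and $\ep$ is arbitrary, (a) follows.

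For (c), the logarithm of the cluster partition function, divided by $N$, is convex in the coupling inside $\Lambda$. It converges to its infinite volume value uniformly in $s$. The limit is differentiable in the coupling, by Ref.~\cite{raoufi} for $H=0$ and by uniqueness of the Gibbs state for $H\ne0$. The derivatives therefore also converge, uniformly in $s$.
\end{proof}

Parts (b) and (c) would hold for any rule that assigns boundary conditions. Part (a) is the substantial one. It shows that the decoupled equation finds the ordered phase at every $t<t_c$, and that no spurious nonzero solution of smaller magnitude survives in large clusters. By symmetry, the negative solutions tend to $-m^*$.

\section{Conclusion}\label{conc}

We have proved that EFT-$N$ on cubic clusters is asymptotically exact for the spin-1/2 Ising model on $\mathbb{Z}^d$, for every $d\ge2$. Its linear coefficient is of order $1/L$ above $t_c$ and of order $L^{(d-1)/2}$ below it. Its critical temperature, magnetization and internal energy converge to the exact values, and the EFRG critical temperature converges when the two cluster sizes are well separated. For each cluster, the EFT-$N$ critical temperature is strictly below the MFT-$N$ value.

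The rate in Theorem~\ref{rate}(b) is one-sided. We have not proved that $t_c^{EFT}\ge t_c$ for finite clusters, and our lower bound on $t_c^{EFT}$ comes with no explicit rate. These questions remain open, as do the extensions to other lattices and to EFRG with clusters of comparable size.

\end{document}
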